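\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ddc}{\mathrm{i}\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A_f}
\newcommand{\EnK}{E^f_{\mathrm{nK}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{Short proofs for semistable Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

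\begin{document}
\begin{abstract}
For a class that is semistable with respect to a right-Noetherian polynomial and has positive mass, Fu, Li, Zhang and Zhang identified the null locus, solved the Hessian type equation with Orlicz densities, and proved regularity outside the null locus. We give shorter proofs of these three theorems in full generality. A single auxiliary Monge-Amp\`ere equation, used without iteration, yields both the relative $L^\infty$ estimate and the stability needed for regularity. Existence reduces to a count of masses, and uniqueness holds with no assumption on the singularities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The model for Hessian type equations on compact K\"ahler manifolds is Yau's solution of the Calabi conjecture \cite{Yau}. Its analogue for the complex Hessian equation is due to Hou-Ma-Wu \cite{HMW} and Dinew-Ko{\l}odziej \cite{DK}, and Sz\'ekelyhidi \cite{Sz} treated a wide class of equations admitting a subsolution. The right-Noetherian polynomials of Lin \cite{Lin1,Lin2} and the G{\aa}rding polynomials of Fang-Ma \cite{FM1,FM2,FM3} place the Hessian, Hessian quotient and LYZ equations in one framework. Numerical criteria for their solvability, in the spirit of Demailly-P\u{a}un \cite{DP}, were obtained in \cite{CNX,NM}.

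On the boundary of the set of solvable classes, one expects solutions that are singular only along subvarieties where the numerical inequalities degenerate. For the Monge-Amp\`ere equation this follows from \cite{BEGZ} and the theorem of Collins-Tosatti \cite{CT}. For the $J$-equation see Liu \cite{Liu1} and Fang-Ma \cite{FM4}. Fu-Li-Zhang-Zhang \cite{FLZZ} established it for every right-Noetherian polynomial. A relative $L^\infty$ estimate for the $k$-Hessian equation with $L^p$ densities has since been proved in $k$-big classes \cite{Opt}, but we know of no second proof of the general theorems of \cite{FLZZ}.

This paper proves those theorems by a shorter route. No result of \cite{FLZZ} is assumed, and the arguments that we keep from it are identified and written out.

\subsection{Main results}

Throughout, $(X,\chi)$ is a compact connected K\"ahler manifold of dimension $n$, and $\theta$ is a smooth closed real $(1,1)$-form with class $\alpha$. We put $\theta_t=\theta+t\chi$ and $d\nu=\chi^n/\int_X\chi^n$. The monic polynomial $f$ has degree $2\le d\le n$ and is \emph{right-Noetherian}: each $f^{(j)}$, $j<d$, has a largest real root $r_j$, and $r_0\ge\dots\ge r_{d-1}$.

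Let $F=\Pol_n(f)$ be the symmetric multiaffine polynomial on $\R^n$ with $F(t\one)=f(t)$, where $\one=(1,\dots,1)$. Let $C_f$ be the component of $\{F>0\}$ containing $t\one$ for large $t$. We evaluate $F$ on $(1,1)$-forms through their $\chi$-eigenvalues. For a symmetric set $K$, we write $\eta\in K(\omega)$ when the $\omega$-eigenvalues of $\eta$ lie in $K$. We always assume that $\alpha$ is \emph{$f$-semistable}: for each $t>0$ there is a smooth $b_t$ with
\[
 \theta_t+\ddc b_t\in C_f(\chi).
\]

For $n-d<p\le n$, let $f_p=\sum_ia_it^i$ be the monic multiple of $f^{(n-p)}$, and put $\Phi_p(\eta,\chi)=\sum_ia_i\eta^i\wedge\chi^{p-i}$. An irreducible subvariety $V$ of such a dimension $p$ is \emph{null} if $N_p(V)=\int_V\Phi_p(\theta,\chi)$ vanishes. The union of the proper null subvarieties is $\Null_f(\alpha)$. We set $Q_t=\int_XF(\theta_t)\chi^n$ and $Q=Q_0=N_n(X)$.

An integrable function $u$ is \emph{admissible}, written $u\in\A(\theta)$, if $T=\theta+\ddc u$ has measure coefficients and its Lebesgue decomposition satisfies $T_\ac\in\overline C_f(\chi)$ a.e.\ and $T_{\rm s}\ge0$. An \emph{$f$-K\"ahler potential} is a quasi-psh function in $\A(\theta-\delta\chi)$ for some $\delta>0$. Write $E_+(u)$ for the set where $u$ has positive Lelong number. The \emph{$f$-non-K\"ahler locus} $\EnK$ is the intersection of the sets $E_+(u)$ over all $f$-K\"ahler potentials.

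The following are Theorems 1.1--1.3 of \cite{FLZZ}.

\begin{theorem}\label{thm:null}
If $Q>0$, then $\Null_f(\alpha)=\EnK$. Whatever the value of $Q$, if $1\le k\le d-1$ and $r_{k-1}>r_k$, then the null subvarieties of dimension at most $n-k$ fill out an analytic set of dimension at most $n-k$.
\end{theorem}

Here we keep the strategy of \cite{CT,FLZZ}. We use one Bergman approximation instead of a monotone sequence, and we need no inequalities between mixed intersection numbers. Extending potentials to a neighborhood that narrows polynomially at their poles also removes the need to resolve those poles.

Let $V_\theta=(\sup\{v\in\A(\theta):v\le0\})^*$. Let $\mu_f(\theta,u)$ be the non-$d$-polar product $\Phi_n(\theta+\ddc u,\chi)$, recalled in Section~\ref{sec:measure}. For $\Psi_q(s)=s^{n/d}\log^q(1+s)$, put $\|h\|_{\Psi_q}=\inf\{c>0:\int_X\Psi_q(|h|/c)\,d\nu\le1\}$.

\begin{theorem}\label{thm:weak}
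Assume $Q>0$ and $q>n$. Let $\rho\ge0$, $\int_X\rho\chi^n=1$ and $\|\rho\|_{\Psi_q}\le M<\infty$. Exactly one $u\in\A(\theta)$ with $\sup_Xu=0$ solves $\mu_f(\theta,u)=Q\rho\chi^n$. It satisfies
\[
 V_\theta-C\le u\le V_\theta,\qquad F\bigl((\theta+\ddc u)_\ac\bigr)=Q\rho\quad\text{a.e.},
\]
where $C$ depends only on $(X,\chi)$, $\theta$, $f$, $q$, $M$ and a fixed $f$-K\"ahler potential.
\end{theorem}

In \cite{FLZZ}, uniqueness is stated among potentials with minimal singularities. The estimate is obtained there from an exponential Hessian equation, the continuity of envelopes, an Orlicz estimate for the Monge-Amp\`ere equation and a De Giorgi iteration. Proposition~\ref{prop:compare} replaces all four. One inequality, Proposition~\ref{prop:mass}, then gives existence, the pointwise equation and the comparison principle.

\begin{theorem}\label{thm:reg}
Assume $Q>0$, and let $g>0$ be smooth with $\int_Xg\chi^n=1$. For $t>0$, let $u_t$ be the smooth solution of
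\[
 F(\theta_t+\ddc u_t)=Q_tg,\qquad\theta_t+\ddc u_t\in C_f(\chi),\qquad\sup_Xu_t=0.
\]
As $t\searrow0$, $u_t$ converges in $C^\infty_{\rm loc}(X\setminus\Null_f(\alpha))$ to the solution of Theorem~\ref{thm:weak} with $\rho=g$.
\end{theorem}

The proof in \cite{FLZZ} bounds the gradient for an auxiliary family of exponential equations. It then carries the bound along a path of densities, using a second stability estimate proved by capacities. We apply Proposition~\ref{prop:compare} to the functions $u_t$ themselves, and these three steps disappear.

Section~\ref{sec:prelim} collects the facts on cones and subsolutions. Theorem~\ref{thm:null} is proved in Section~\ref{sec:null}, Theorem~\ref{thm:weak} in Sections~\ref{sec:measure}--\ref{sec:weak}, and Theorem~\ref{thm:reg} in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial cones}

Put $G=F^{1/d}$. The following facts hold for monic right-Noetherian polynomials of any degree $1\le d\le n$.
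\begin{enumerate}
\item[(P1)] $\lambda\in C_f$ if and only if $\partial_IF(\lambda)>0$ for every set $I$ of at most $d$ indices \cite[Theorem 8.2]{FM1}; see also \cite[Section 2.1]{NM}.
\item[(P2)] $C_f$ is convex, $\overline C_f+\R^n_{>0}\subset C_f$, and $C_f-r_{d-1}\one$ lies in the G{\aa}rding cone $\Gamma_d$ \cite[Lemma 2.2]{NM}. The function $G$ is concave on $C_f$ \cite{FM2}. The same then holds for Hermitian matrices.
\item[(P3)] If $h$ is another such polynomial of degree $d$, and the largest root of $h^{(j)}$ is at most $r_j$ for all $j<d$, then $C_f\subset C_h$ \cite[Theorem 10.10]{FM1}.
\item[(P4)] If $K\subset C_f$ is compact and $L$ is large, then $P=(t+L)^{n-d}f$ is right-Noetherian and $K\subset C_P\subset C_f$ \cite[Lemma 3.1]{CNX}, \cite[Lemma 2.2]{NM}.
\end{enumerate}
Like \cite{FLZZ}, we also use solvability in the nondegenerate case.

\begin{proposition}[{\cite[Theorem 1.4]{Lin2}, \cite[Theorem 1.1]{FM3}}]\label{prop:solve}
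Let $d\ge2$, let $\eta\in C_f(\chi)$ be smooth and closed, and let $h>0$ be smooth with $\int_Xh\chi^n=\int_XF(\eta)\chi^n$. There is a smooth $u$, unique up to a constant, with $\eta+\ddc u\in C_f(\chi)$ and $F(\eta+\ddc u)=h$.
\end{proposition}

Replacing $f$ by $f(\cdot+r_{d-1})$ and $\theta$ by $\theta-r_{d-1}\chi$, we assume from now on that $r_{d-1}=0$. Then $C_f\subset\Gamma_2$, so
\begin{equation}\label{eq:trace}
 |\eta|\le\tr\eta\qquad\text{for }\eta\in\overline C_f(\chi).
\end{equation}

\begin{lemma}\label{lem:alg}
If $\eta\in\overline C_f(\chi)$ and $\gamma\ge0$, then $G(\eta+\gamma)\ge G(\eta)+(\det\gamma)^{1/n}$. If $\eta\in C_f(\chi)$ and $W$ is the derivative of $G$ at $\eta$ in the direction $\chi$, then $W\ge1$ and $\tr\eta\le n(G(\eta)+W)^d$.
\end{lemma}

\begin{proof}
The concave function $s\mapsto G(\eta+s\gamma)$ has slope $(\sigma_d(\gamma)/\binom nd)^{1/d}$ at infinity, which is at least $(\det\gamma)^{1/n}$ by Maclaurin's inequality. This gives the first two claims. By (P1), the polynomial $F(\eta+s\chi)$ has positive coefficients, and that of $s^{d-1}$ is $\frac dn\tr\eta$. Hence $\frac dn\tr\eta\le F(\eta+\chi)\le(G(\eta)+W)^d$.
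\end{proof}

Let $C^p$ be the projection of $C_f$ to the first $p$ coordinates. Then
\begin{equation}\label{eq:proj}
 C^p=C_{f_p}\subset\R^p\quad(p>n-d),\qquad C^p=\R^p\quad(p\le n-d).
\end{equation}
Indeed, $\partial_nF=\frac1n\Pol_{n-1}(f')$, and for $n\notin I$ the function $\partial_IF$ is affine in $\lambda_n$ with slope $\partial_I\partial_nF$. So (P1) gives the case $p=n-1$, and we iterate. By interlacing, the restriction of $\eta\in C_f(\chi)$ to a complex $p$-plane has eigenvalues in $C^p$.

\subsection{Weak subsolutions}

Admissible functions satisfy $\Delta u:=\tr\ddc u\ge-C$, and we always take their quasi-subharmonic representatives. Those with $\sup_Xu=0$ lie in a compact subset of $L^1$, and their limits keep this normalization. For $0\le k\in L^1$, we write
\[
 G[\theta+\ddc u]\ge k
\]
if $u\in\A(\theta)$ and $G((\theta+\ddc u)_\ac)\ge k$ a.e. The next lemma is local, and $\theta$ may be any smooth closed form.

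\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item The relation $G[\theta+\ddc u]\ge k$ is preserved by convex combinations of $(\theta,u,k)$, and by limits that are smooth in $\theta$ and $L^1$ in $(u,k)$.
\item If it holds and $v\in\A(\theta)$, then $G[\theta+\ddc\max(u,v)]\ge1_{\{u>v\}}k$.
\item If it holds with $k$ lower semicontinuous, and a smooth $w$ touches $u$ from above at $x$, then $\eta=(\theta+\ddc w)(x)$ lies in $\overline C_f(\chi)$ and $G(\eta)\ge k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed convex set $\{(\eta,k):\eta\in\overline C_f,\ k\le G(\eta)\}$ is a countable intersection of half-spaces $\tr(A\eta)\ge a+bk$ with $A\ge0$ and $b\ge0$. Since $\tr\eta\ge0$ on it, we may take $A>0$. Put $T=\theta+\ddc u$ and fix a smooth local unitary frame. We claim that $G[T]\ge k$ is equivalent to the linear elliptic inequalities
\begin{equation}\label{eq:linear}
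 \tr(AT)\ge a+bk
\end{equation}
in the sense of distributions.

One direction is clear. If \eqref{eq:linear} holds, the mollifications of the matrix $T$ satisfy \eqref{eq:trace}. So $T$ has measure coefficients, and $T_\ac$ satisfies \eqref{eq:linear} a.e. For $T_{\rm s}$ we argue as in \cite[Lemma 4.1]{FLZZ}. As $dT=0$, \cite[Theorem 1.1]{DPR} shows that, $|T_{\rm s}|$-a.e., the density $\eta=dT_{\rm s}/d|T_{\rm s}|$ satisfies $\xi\wedge\eta=0$ for a real covector $\xi\ne0$. Such a $(1,1)$-form has rank one. Its trace is nonnegative, so $T_{\rm s}\ge0$.

Now (1) is immediate. Statement (2) is Kato's inequality for each operator $L=\tr(A\ddc\,\cdot)$. To obtain it, approximate $u,v$ by smooth functions by mollifying the measures $Lu,Lv$, and apply the chain rule to a regularized maximum. Statement (3) holds because distributional subsolutions of linear elliptic equations are viscosity subsolutions \cite[Corollary 9.4]{HL}.
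\end{proof}

\subsection{Regularization under a cone condition}

Call $K\subset\R^p_{\ge0}$ an \emph{upper set} if it is nonempty, closed, convex and symmetric, and $K+\R^p_{\ge0}\subset K$.

\begin{lemma}\label{lem:finite}
For an upper set $K$ and $\eps>0$, there is a finite $K'\subset K$ such that every point of $K+\eps\one$ dominates a point of $K'$ coordinatewise.
\end{lemma}

\begin{proof}
Round the points of $K$ up to $\eps\mathbb N^p$. By Dickson's lemma, $K\cap\eps\mathbb N^p$ has finitely many minimal elements.
\end{proof}

Call a quasi-psh function $u$ \emph{tame} if it is smooth outside a proper analytic set $Z(u)$ and, with $\varrho=\dist(\cdot,Z(u))$,
\[
 C\log\varrho-C'\le u\le C^{-1}\log\varrho+C',\qquad|\nabla^ju|\le C'\varrho^{-C}\quad(1\le j\le3).
\]
Distances to the empty set are taken to be $1$. For such $u$ we have $Z(u)=E_+(u)$, the function $e^u$ is continuous, and $|\nabla^ju|\le Ce^{-Nu}$ for some $N$.

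\begin{proposition}\label{prop:tame}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $p$, $K$ an upper set, and $\sigma$ a smooth real $(1,1)$-form. Suppose that $T=\sigma+\ddc u\ge0$ and $T_\ac\in K(\omega)$ a.e. For every $\eps>0$ there is a tame $u'$ with $Z(u')\subset E_+(u)$ and $\sigma+5\eps\omega+\ddc u'\in K(\omega)$ outside $Z(u')$.
\end{proposition}

\begin{proof}
We use Demailly's construction \cite{Dem92}. The estimate in Step 1 is that of \cite[Lemma 2.7]{FLZZ}, which builds on \cite{Liu2}.

By Lemma~\ref{lem:finite}, truncating the eigenvalues of $T_\ac+\eps\omega$ at a large constant gives a bounded measurable $\gamma\in K(\omega)$ with $T+\eps\omega\ge\gamma$. Take finitely many coordinate balls $U_i'\Subset U_i\Subset V_i$ with the $U_i'$ covering $M$. If they are small, every average $\bar\gamma$ of $\gamma$ over $V_i$ satisfies $\bar\gamma+\eps\omega\in K(\omega)$ on $V_i$, and there are quadratic polynomials $q_i$ with $\sigma+\eps\omega\le\ddc q_i\le\sigma+2\eps\omega$. For large $a$ and $m$, let $B_i$ be the Bergman kernel of $V_i$ with weight $e^{-m\varphi}$, where $\varphi=u+q_i+a|z|^2$. Set
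\[
 u_i=m^{-1}\log B_i(z,z)-q_i-a|z|^2 .
\]

\emph{Step 1.} Suppose $B_i(x,x)>0$, and let $H$ be the complex Hessian of $m^{-1}\log B_i(z,z)$ at $x$. Put $e_x=B_i(\cdot,x)/B_i(x,x)^{1/2}$, so that $d\mu=|e_x|^2e^{-m\varphi}dV$ is a probability measure. If $l$ is a complex affine function vanishing at $x$, the reproducing property makes $\bar le_x$ orthogonal to holomorphic functions. H\"ormander's estimate \cite[Th\'eor\`eme 5.1]{Dem82} gives
\[
 \|le_x\|^2=\|\bar le_x\|^2\le\frac1m\int|dl|^2_{aI+\gamma}\,d\mu .
\]
On the other hand, $mH(\xi,\bar\xi)$ is the supremum of $|\partial_\xi h(x)|^2/(B_i(x,x)\|h\|^2)$ over holomorphic $h$ vanishing at $x$. Taking $h=le_x$ and optimizing in $l$, we get
\[
 H\ge\Bigl(\int(aI+\gamma)^{-1}d\mu\Bigr)^{-1}=aI+\int\gamma\,d\mu+O(1/a).
\]
Fix $a$ large. Then $\sigma+4\eps\omega+\ddc u_i\in K(\omega)$ where $u_i$ is finite, for every $m$.

\emph{Step 2.} Let $x\in\overline U_i$, and let $h$ be holomorphic on a small geodesic ball $B(x,r)$. Cut $h$ off and solve $\bar\partial$ with the extra weight $2p\log|z-x|+|z|^2$. This gives a holomorphic function on $V_i$ with the same value at $x$ and squared norm at most $Cr^{-2p-2}\|h\|^2$, where $C$ is independent of $m$. With $h=1$, Skoda's integrability theorem shows that $u_i$ is finite outside $E_+(u)$. With $r=1/m$, we obtain
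\[
 u_i(x)=\frac1m\log\sup\Bigl\{|h(x)|^2:\int_{B(x,1/m)}|h|^2e^{-mu}\omega^p\le1\Bigr\}+O\Bigl(\frac{\log m}m\Bigr),
\]
and the first term does not depend on $i$.

Choose smooth $\beta_i\le0$ equal to $0$ on $U_i'$ and to $-4$ near $\partial U_i$. Choose $\tau>0$ with $\tau\ddc\beta_i\ge-\eps\omega$, and then $m$ with $u_i\le u_j+\tau$ on overlaps. Let $u'$ be the regularized maximum, with parameter $\tau$, of the functions $u_i+\tau\beta_i$ on $U_i$. It is globally defined and satisfies the cone condition. It is tame by the {\L}ojasiewicz inequality, since $B_i(z,z)$ is real analytic and its zero set is complex analytic.
\end{proof}

\section{The null locus}\label{sec:null}

\subsection{Currents on subvarieties}

We use the following Hahn-Banach statement of Lamari type \cite[Proposition 3.2]{NM}. Let $(M,\omega)$ be compact, connected and K\"ahler of dimension $p\ge2$, let $K$ be an upper set, and let $\sigma$ be smooth and closed. Suppose that for each smooth strictly positive $(p-1,p-1)$-form $\Omega$ with $\ddc\Omega=0$, some smooth $\xi\in K(\omega)$ has $\int\xi\wedge\Omega\le\int\sigma\wedge\Omega$. Then $[\sigma]$ contains a positive current $R$ with $R_\ac\in K(\omega)$ a.e.

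The next lemma is due to \cite{NM}. We derive it by the Cauchy-Schwarz argument of Popovici \cite{Pop}.

\begin{lemma}\label{lem:morse}
Let $P$ be monic and right-Noetherian of degree $p=\dim M$, and let $-B$ be the root of $P^{(p-1)}$. Let $\eta\in C_P(\omega)$ be smooth and closed, and let $\omega_0$ be K\"ahler. Write $F_P=\Pol_p(P)$, evaluated on $\omega$-eigenvalues, and $F_P'$ for its derivative in the direction $\omega_0$. Put
\[
 \ell=\int_MF_P(\eta)\,\omega^p\Big/\int_MF_P'(\eta)\,\omega^p .
\]
Then $[\eta+B\omega-\ell\omega_0]$ contains a positive current $R$ with $R_\ac-B\omega\in\overline C_P(\omega)$ a.e.
\end{lemma}

\begin{proof}
After a translation, $B=0$ and $\overline C_P$ is an upper set. If $p=1$, take $R=0$. Otherwise fix $\Omega$ as above. Both integrals in $\ell$ depend only on $[\eta]$, so by Proposition~\ref{prop:solve} we may assume $F_P(\eta)\omega^p=c\,\omega_0\wedge\Omega$ with $c>0$ constant. Put $\tau=F_P(\eta)/F_P'(\eta)$. The function $s\mapsto F_P(\eta-s\omega_0)$ is convex while its argument stays in the cone, so $\xi=\eta-\tau\omega_0$ lies in $\overline C_P(\omega)$ \cite[Lemma 2.3]{NM}. By Cauchy-Schwarz,
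\[
 \int\tau\,\omega_0\wedge\Omega=\frac1c\int\frac{F_P(\eta)^2}{F_P'(\eta)}\,\omega^p\ge\frac\ell c\int F_P(\eta)\,\omega^p=\ell\int\omega_0\wedge\Omega .
\]
The duality statement now applies to $\sigma=\eta-\ell\omega_0$.
\end{proof}

Let $Y\subseteq X$ be irreducible of dimension $p$. Take an embedded resolution $\pi:\widetilde X\to X$ that is an isomorphism over $X\setminus Y_{\rm sing}$, and let $\widetilde Y$ be the smooth strict transform. For a constant $B$, put
\[
 \sigma=\pi^*(\theta+B\chi),\qquad K_j=(\overline{C^j}+B\one)\cap\R^j_{\ge0}\quad(j\le n).
\]
If $\omega\ge\pi^*\chi$, the eigenvalues of a semipositive form can only grow when $\omega$ is replaced by $\pi^*\chi$. Hence
\begin{equation}\label{eq:descend}
 K_n(\omega)\subset K_n(\pi^*\chi)\quad\text{where $\pi$ is an isomorphism}.
\end{equation}

\begin{lemma}\label{lem:sub}
Suppose that $p\le n-d$ or $N_p(Y)>0$. There are $B\in\R$, $\delta>0$, a K\"ahler form $\omega\ge\pi^*\chi$ on $\widetilde X$ and a tame $v\le0$ on $\widetilde Y$ such that
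\[
 (\sigma-4\delta\omega)|_{\widetilde Y}+\ddc v\in K_p(\omega|_{\widetilde Y})\quad\text{outside }Z(v).
\]
\end{lemma}

\begin{proof}
We follow \cite[Lemma 3.4]{FLZZ}. By Proposition~\ref{prop:tame}, it suffices to write $[\sigma|_{\widetilde Y}]$ as the sum of a K\"ahler class and the class of a positive current $R$ with $R_\ac\in K_p(\omega)$. Fix a K\"ahler form $\omega_0\ge\pi^*\chi$. If $p\le n-d$, then $K_p=\R^p_{\ge0}$. Since $[\pi^*\chi|_{\widetilde Y}]$ is big, we can take $\omega=\omega_0$ and $B$ large.

Let $p>n-d$. For $s>0$, let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\eta_s=\theta_s+\ddc b_s$, and let $\Lambda\ge1$ bound them. For $\eps>0$ put
\[
 \omega=\pi^*\chi+\eps\omega_0,\qquad\eta=\pi^*\eta_s+\Lambda\eps\omega_0 .
\]
The form $\eta-\lambda_j\omega\ge\pi^*(\eta_s-\lambda_j\chi)$ has at most $j-1$ negative eigenvalues. So the eigenvalues of $\eta|_{\widetilde Y}$ dominate $(\lambda_1,\dots,\lambda_p)$, which ranges over a compact subset of $C_{f_p}$. By (P4), for $L$ large independently of $\eps$ and $P=(t+L)^{n-d}f_p$, they lie in $C_P\subset C_{f_p}$.

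Apply Lemma~\ref{lem:morse} on $\widetilde Y$. After division by $L^{n-d}$, the two integrals defining $\ell$ are polynomials in $(s,1/L,\eps,\Lambda\eps)$, and the first equals $N_p(Y)$ at the origin. So $\ell\ge3\ell_0$ for a fixed $\ell_0>0$ once these four numbers are small. Choose $s\le\ell_0$ small, then $L$, which fixes $B$, and then $\eps$ small with $(\Lambda+|B|)\eps\le\ell_0$. The class $[\sigma]-[R]$ contains the K\"ahler form $(\ell-(\Lambda+B)\eps)\omega_0-s\pi^*\chi$.
\end{proof}

\begin{proposition}\label{prop:barrier}
If $Q>0$, there is a tame $f$-K\"ahler potential $\psi\le-1$ with $Z(\psi)=\EnK$.
\end{proposition}

\begin{proof}
Tame $f$-K\"ahler potentials exist, by Lemma~\ref{lem:sub} for $Y=X$ and \eqref{eq:descend}. By the descending chain condition, one of them, $\psi$, has a minimal pole set. If $u$ is any $f$-K\"ahler potential, so is $\max(\psi,u)$. Proposition~\ref{prop:tame}, with $K=K_n$ and $B$ large, turns it into a tame one with poles in $Z(\psi)\cap E_+(u)$. Minimality gives $Z(\psi)\subset E_+(u)$.
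\end{proof}

\subsection{Extension and gluing}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
In the first three steps $Q>0$ and $Z=Z(\psi)=\EnK$.

\emph{Step 1: $\Null_f(\alpha)\subset Z$.} Let $V$ be irreducible of dimension $p>n-d$. By \eqref{eq:proj}, $\Phi_p(\eta,\chi)$ is positive on $V_{\rm reg}$ and increasing in $\eta\in C_f(\chi)$. In particular $N_p(V)\ge0$. Suppose that $V$ meets an open set $U\Subset X\setminus Z$. For $c$ large, the regularized maximum $w$ of $\psi$ and $b_s-c$ is smooth and equals $\psi$ on $U$, and $\theta_s+\ddc w\in C_f(\chi)$. Therefore
\[
 \int_V\Phi_p(\theta_s,\chi)\ge\int_{V\cap U}\Phi_p(\theta+\ddc\psi,\chi)>0 .
\]
Letting $s\to0$ gives $N_p(V)>0$.

\emph{Step 2: extension.} Suppose that an irreducible component $Y$ of $Z$ is not null, and apply Lemma~\ref{lem:sub}. On a tubular neighborhood of $\widetilde Y$, extend $v$ as a constant along normal $\omega$-geodesics. Put $\tau=e^v\le1$ and $\varrho=\dist_\omega(\cdot,\widetilde Y)$. Choose $N$ with $|\nabla^jv|\le C\tau^{-N}$ for $1\le j\le3$, and set
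\[
 \varphi=v+L\tau^{-2N}\varrho^2 .
\]
Along $\widetilde Y$, the form $\ddc\varrho^2$ is a positive multiple of the normal part of $\omega$. At points of $\widetilde Y\setminus Z(v)$, Cauchy-Schwarz therefore gives
\[
 \sigma+\ddc\varphi\ge\bigl((\sigma-\delta\omega)|_{\widetilde Y}+\ddc v|_{\widetilde Y}\bigr)\oplus(cL-C)\tau^{-2N}\omega|_{T\widetilde Y^\perp}.
\]
By Lemma~\ref{lem:finite} and the definition of $C^p$, there is one $L_0$ such that $(\lambda+\delta\one,L_0,\dots,L_0)\in K_n$ for all $\lambda\in K_p$. So for a fixed large $L$ we have $\sigma-2\delta\omega+\ddc\varphi\in K_n(\omega)$ at these points. Now $|\nabla^3\varphi|\le C\tau^{-5N}$, and $\tau$ is constant along normal geodesics. Thus, for $c_0$ small,
\begin{equation}\label{eq:horn}
 \sigma-\delta\omega+\ddc\varphi\in K_n(\omega),\quad\varphi\le v+C\qquad\text{on }\Omega=\{\varrho<c_0\tau^{5N}\}.
\end{equation}

\emph{Step 3: gluing.} Let $D$ be the preimage under $\pi$ of the union of $Y_{\rm sing}$ and the other components of $Z$. Then $\pi^{-1}(Z)=\widetilde Y\cup D$, and we identify $\widetilde X\setminus D$ with its image. Take a quasi-psh $\zeta$ on $\widetilde X$, smooth outside $D$, with $\zeta\le\log\dist(\cdot,D)$ \cite[Lemma 2.1]{DP}. Put $\varphi'=\varphi+\eps\zeta$, where $\eps\ddc\zeta\ge-\frac\delta2\omega$. By \eqref{eq:horn} and \eqref{eq:descend}, on $\Omega\setminus D$ the form $\theta-\frac\delta2\chi+\ddc\varphi'$ lies in $\overline C_f(\chi)$ and is at least $-B\chi$.

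On $\partial\Omega\setminus\pi^{-1}(Z)$ we have $\varrho=c_0\tau^{5N}>0$. So $\varphi'$ is continuous near this set, and on it
\[
 \varphi'\le\frac1{5N}\log\varrho+\eps\log\dist(\cdot,D)+C\le\kappa\psi+C'
\]
for a small $\kappa\in(0,1)$. The last inequality uses the tameness of $\psi$ and the {\L}ojasiewicz inequality $\dist(\pi(x),Z)\ge c\dist(x,\pi^{-1}(Z))^C$.

For small $s$, the function $u=\kappa\psi+(1-\kappa)b_s$ is an $f$-K\"ahler potential. On $X\setminus Z$, define $w=\max(u,\varphi'-C'')$ in $\Omega$ and $w=u$ elsewhere. For $C''$ large, $w=u$ near $\partial\Omega$. As $w$ is bounded above, it extends to a quasi-psh function on $X$, which is an $f$-K\"ahler potential by Lemma~\ref{lem:calc}(2). But $w$ is bounded near a general point of $Y$, contradicting $Y\subset\EnK$. So every component of $Z$ is null, and $Z=\Null_f(\alpha)$.

\emph{Step 4: the second assertion.} This reduction is the one in \cite[Theorem 3.8]{FLZZ}. Let $h$ be $f$ minus its Taylor polynomial of degree $k-1$ at $r_k$. For $j\ge k$ we have $h^{(j)}=f^{(j)}$. For $j<k$, $h^{(j)}$ vanishes at $r_k$ and increases strictly beyond it. So $h$ is right-Noetherian, and $\alpha$ is $h$-semistable by (P3). In dimensions at most $n-k$, the polynomials $h$ and $f$ have the same null subvarieties.

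For $p>n-k$ we have $r_{n-p}>r_k$, so $\eps=h_p(r_{n-p})>0$. By (P3), $C_{f_p}\subset C_{h_p-\eps}$, and hence $\Pol_p(h_p)>\eps$ on $C^p$. Apply this to $\theta_s+\ddc b_s$ on a $p$-dimensional $V\subseteq X$, integrate, and let $s\to0$. The number $N_p(V)$ for $h$ is at least $\eps\int_V\chi^p>0$. So Steps 1--3 apply to $h$, and the set in question is $\Null_h(\alpha)$. It is analytic, and its components are $h$-null, hence of dimension at most $n-k$.
\end{proof}

\section{The polynomial Hessian measure}\label{sec:measure}

If $u\in\A(\theta)$ and $A$ is large, then $u/A$ is $(\chi,d)$-subharmonic. We use the following facts from \cite{LN15} and \cite[Section 2]{LN}. For bounded $u$, the currents $(A\chi+\ddc u)^j\wedge\chi^{n-d}$, $j\le d$, are defined and continuous under decreasing limits. For general $u$, one computes them for $\max(u,-l)$, restricts to $\{u>-l\}$, and lets $l\to\infty$. These non-$d$-polar products have finite mass and do not charge $\{u=-\infty\}$. They are local: those of $u$ and of $\max(u,v)$ agree on $\{u>v\}$. Expanding $\Phi_n(\theta+\ddc u,\chi)$ in these products defines the signed measure $\mu_f(\theta,u)$.

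\begin{proposition}\label{prop:mass}
If $G[\theta+\ddc u]\ge k$, then $\mu_f(\theta,u)\ge k^d\chi^n$ and $\mu_f(\theta,u)(X)\le Q$.
\end{proposition}

\begin{proof}
First let $u$ be bounded. We average the heat flow over many scales, as Guo-Song do for smooth potentials \cite[Proposition 3.2]{GS2}. Put $T=\theta+\ddc u$ and $u_s=e^{s\Delta}u+Cs$ for $0<s\le1$, with $C$ so large that $\partial_su_s\ge1+e^{s\Delta}\tr T$. Then $u_s\searrow u$ as $s\searrow0$.

The Hodge heat semigroup commutes with $\ddc$. By the Feynman-Kac formula \cite[Section 7.2]{Hsu}, its kernel on $(1,1)$-forms is $p_s(x,y)(\Pi_s(x,y)+O(s))$. Here $p_s$ is the scalar heat kernel and $\Pi_s$ is an average of parallel transports, which preserve eigenvalues. Since $|T|\le\tr T$ as measures,
\[
 (\theta+\ddc u_s)(x)=\int_Xp_s(x,y)\Pi_s(x,y)T(dy)+O(s\,\partial_su_s(x)).
\]
By Jensen's inequality and $T_{\rm s}\ge0$, it follows that
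\[
 \eta_s:=\theta+\ddc u_s+C's\,\partial_su_s\,\chi\in\overline C_f(\chi),\qquad G(\eta_s)\ge e^{s\Delta}k .
\]
Set $s=\eps^\tau$ and average over $\tau\in[1,2]$. The averages $u^\eps$ of $u_s$ are smooth and decrease to $u$ as $\eps\searrow0$. The averages $k^\eps$ of $e^{s\Delta}k$ tend to $k$ in $L^1$. The average of $s\,\partial_su_s$ is $(u_\eps-u_{\eps^2})/|\log\eps|$. So there are constants $c_\eps\to0$ with
\[
 G[\theta+c_\eps\chi+\ddc u^\eps]\ge k^\eps .
\]
Continuity under decreasing limits and Fatou's lemma give $\mu_f(\theta,u)\ge k^d\chi^n$. The total mass is $\int_XF(\theta)\chi^n$ by Stokes' theorem.

For general $u$, apply this to $\max(u,b_t-l)$ in the background $\theta_t$. By Lemma~\ref{lem:calc}(2) and locality, on $\{u>b_t-l\}$ the measure $\mu_f(\theta_t,u)$ dominates $k^d\chi^n$ and has mass at most $Q_t$. Let $l\to\infty$, and then $t\to0$, noting that $\mu_f(\theta_t,u)$ is polynomial in $t$.
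\end{proof}

\section{The relative uniform estimate}\label{sec:estimate}

From now on $Q>0$. We fix $\delta>0$ and a quasi-psh $\psi\in\A(\theta-\delta\chi)$ with $\psi\le-1$.

Comparison with an auxiliary Monge-Amp\`ere equation comes from Guo-Phong-Tong \cite{GPT} and Guedj-Lu \cite{GL}. The obstacle here is that the barrier $\psi$ is unbounded. We therefore let the weight given to the barrier vary with the point. This is the dual form of composing with a bounded convex function, as in \cite{GL}. The resulting loss is built into the auxiliary equation.

\begin{proposition}\label{prop:compare}
Given $q>n$, $M>0$ and $0<\eps\le1$, there is $\gamma>0$ with the following property for every $t>0$. Let $u$ be smooth, with $\theta_t+\ddc u\in C_f(\chi)$, and suppose that $h=F(\theta_t+\ddc u)$ has $\|h\|_{\Psi_q}\le M$. Then, for $v\in\A(\theta_t)$ with $\psi\le v\le0$,
\[
 \nu(\{v>u\})<\gamma\quad\Longrightarrow\quad v\le u+\eps .
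\]
\end{proposition}

\begin{proof}
Suppose $\sup_X(v-u)>\eps$. Take an open $U\supset\{v>u\}$ with $\nu(U)<\gamma$, and put $H=1_Uh^{n/d}$. Then $\int H\log^q(1+H)\,d\nu\le C$. Fix $1<p<q/n$ and put $\kappa=1-1/p$.

Let $\mathcal P$ be the set of $\chi$-psh $w\le0$ with $\int w\,d\nu\ge-C_0$, where $C_0$ is so large that $\mathcal P$ contains those with $\sup_Xw=0$. It is convex, and compact in every $L^r$, $r<\infty$. For $w\in\mathcal P$ put
\[
 \varphi=\psi+\delta w\le-1,\qquad I(w)=\int_XH|\varphi|^{np}\,d\nu>0 .
\]
The uniform Skoda theorem gives $b>0$ with $\int e^{-2b\varphi}d\nu\le C$. Separating the cases $H\le e^{-b\varphi}$ and $H>e^{-b\varphi}$, we have
\[
 H|\varphi|^q\le e^{-b\varphi}|\varphi|^q+b^{-q}H\log^q(1+H),
\]
so $\int H|\varphi|^qd\nu\le C$. Splitting at $H=\gamma^{-1/2}$ gives $\int H\,d\nu\le\gamma^{1/2}+C|\log\gamma|^{-q}$. By H\"older's inequality, $\gamma$ can be fixed in advance so that
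\begin{equation}\label{eq:small}
 I(w)^{1/n}<\delta(\eps\kappa)^p\qquad\text{for all }w\in\mathcal P .
\end{equation}

The probability density $H|\varphi|^{np}/I(w)$ depends continuously on $w$ in $L^2$. By Ko{\l}odziej's theorems \cite{Kol98,Kol03}, the Monge-Amp\`ere equation with such a density has a unique continuous solution with supremum zero, which depends continuously on the density. Schauder's fixed point theorem gives $w\in\mathcal P$ with
\[
 (\chi+\ddc w)^n=I(w)^{-1}H\,|\psi+\delta w|^{np}\chi^n .
\]
The determinant of $(\chi+\ddc w)_\ac$ is at least this density. To see it, smooth the density and use Yau's theorem and Lemma~\ref{lem:calc}(1) for the polynomial $t^n$. By Lemma~\ref{lem:alg},
\begin{equation}\label{eq:aux}
 G[\theta_t+\ddc\varphi]\ge\delta I(w)^{-1/n}1_Uh^{1/d}|\varphi|^p ,
\end{equation}
and the right side is lower semicontinuous.

The set $\{v-u>\eps\}$ has positive measure, so $\varphi$ is finite at one of its points. Hence, for small $s_0>0$, the upper semicontinuous function
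\[
 (1-s)v(x)+s\varphi(x)+\eps s^\kappa-u(x),\qquad(x,s)\in X\times[s_0,1],
\]
has a maximum greater than $\eps$, say at $(x,s)$. There $\varphi(x)$ is finite. Since $\varphi\le v$, we have $v(x)>u(x)$, so $x\in U$. If $s<1$, the derivative in $s$ is nonpositive, which gives $\eps\kappa s^{-1/p}\le v(x)-\varphi(x)\le|\varphi(x)|$. Thus
\[
 s|\varphi(x)|^p\ge(\eps\kappa)^p,
\]
and this also holds if $s=1$. Up to a constant, $u$ touches $(1-s)v+s\varphi$ from above at $x$. Lemma~\ref{lem:calc} and \eqref{eq:aux} yield
\[
 h(x)^{1/d}\ge\delta I(w)^{-1/n}(\eps\kappa)^p\,h(x)^{1/d}.
\]
As $h(x)>0$, this contradicts \eqref{eq:small}.
\end{proof}

\begin{corollary}\label{cor:bound}
If $u$ is as in Proposition~\ref{prop:compare}, $t\le1$ and $\sup_Xu=0$, then $u\ge V_\theta-C$, where $C$ depends only on $(X,\chi)$, $\theta$, $f$, $\psi$, $q$ and $M$.
\end{corollary}

\begin{proof}
Take $\gamma$ for $\eps=1$. Since $\|u\|_{L^1}\le C$, there is a uniform $l$ with $\nu(\{u<-l\})<\gamma$. For each $v\in\A(\theta)$ with $v\le0$, apply the proposition to $u+l$ and $\max(v,\psi)$. It gives $v\le u+l+1$.
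\end{proof}

\section{Existence and uniqueness of weak solutions}\label{sec:weak}

\subsection{Existence}

Smoothing $\rho$ by the heat flow gives smooth positive $\rho_j\to\rho$ in $L^1$ with the same integral. By Jensen's inequality, $\|\rho_j\|_{\Psi_q}\le M$. Let $t_j\searrow0$. By Proposition~\ref{prop:solve}, there are smooth admissible $u_j$ with
\[
 F(\theta_{t_j}+\ddc u_j)=Q_{t_j}\rho_j,\qquad\sup_Xu_j=0 .
\]
Let $u$ be any $L^1$ limit point. Then $\sup_Xu=0$, and Lemma~\ref{lem:calc}(1) gives $G[T]\ge(Q\rho)^{1/d}$ for $T=\theta+\ddc u$. By Corollary~\ref{cor:bound} and the definition of $V_\theta$, we have $V_\theta-C\le u\le V_\theta$. Proposition~\ref{prop:mass}, with $k=G(T_\ac)$, gives
\[
 \mu_f(\theta,u)\ge F(T_\ac)\chi^n\ge Q\rho\chi^n .
\]
The first measure has mass at most $Q$ and the last has mass $Q$. So all three are equal. This proves Theorem~\ref{thm:weak} except for uniqueness.

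\subsection{Uniqueness}

Put $h=Q\rho$. As in Dinew-Lu \cite{DL} and \cite{FLZZ}, we solve the equation with a perturbed density.

\begin{lemma}\label{lem:unique}
Let $\varphi,w\in\A(\theta)$ with $\mu_f(\theta,\varphi)=h\chi^n$ and $\max(\varphi,w)\ge V_\theta-C$. Put $E=\{w>\varphi\}$. If $\int_Eh\chi^n<Q$ and $G[\theta+\ddc w]\ge1_Eh^{1/d}$, then $w\le\varphi$.
\end{lemma}

\begin{proof}
For $v\in\A(\theta)$ and $s>0$, locality and Proposition~\ref{prop:mass} for $\max(v,\varphi+s)$ give
\[
 \int_{\{v>\varphi+s\}}\mu_f(\theta,v)+\int_{\{v<\varphi+s\}}h\chi^n\le Q=\int_Xh\chi^n .
\]
Letting $s\searrow0$, we obtain
\begin{equation}\label{eq:cp}
 \int_{\{v>\varphi\}}\mu_f(\theta,v)\le\int_{\{v>\varphi\}}h\chi^n .
\end{equation}

Suppose $\nu(E)>0$, and choose $c>0$ with $\int_E(h+c)\chi^n=Q$. The existence part gives $\widetilde w$ with $G[\theta+\ddc\widetilde w]\ge1_E(h+c)^{1/d}$. After subtracting a constant, $\widetilde w\le\max(\varphi,w)$. For $v=(1-\tau)w+\tau\widetilde w$ with $0<\tau<1$, we then have $\{v>\varphi\}\subset E$. By Proposition~\ref{prop:mass}, $\mu_f(\theta,v)$ dominates on $E$ a density strictly larger than $h$. So \eqref{eq:cp} forces $v\le\varphi$ a.e. Letting $\tau\to0$ contradicts $\nu(E)>0$. Hence $w\le\varphi$ a.e., and so everywhere.
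\end{proof}

Let $u$ be the solution constructed above, and let $u'\in\A(\theta)$ be any solution. Let $c$ be the essential infimum of $u-u'$ with respect to $h\chi^n$. For real $s>c$, Lemma~\ref{lem:unique} applies to $(\varphi,w)=(u',u-s)$. So $c$ is finite and $u\le u'+c$. As $h=0$ a.e.\ on $\{u'+c>u\}$, the lemma also applies to $(\varphi,w)=(u,u'+c)$. Hence $u=u'+c$, and Theorem~\ref{thm:weak} is proved. \qed

\section{Smoothness outside the null locus}\label{sec:reg}

Let $u_t$, $0<t\le1$, be as in Theorem~\ref{thm:reg}. By the implicit function theorem and uniqueness, $t\mapsto u_t$ is continuous in $C^1(X)$. By Section~\ref{sec:weak} with $\rho_j=g$, every $L^1$ limit point as $t\to0$ is the weak solution $u_g$. So $u_t\to u_g$ in $L^1$.

Take $\psi$ from Proposition~\ref{prop:barrier}, with pole set $Z=\Null_f(\alpha)$. Since $(\psi+b_\delta)/2\in\A(\theta)$, Corollary~\ref{cor:bound} gives $u_t\ge\psi/2-C$. After subtracting a constant from $\psi$,
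\[
 z_t:=u_t-\psi\ge2-\psi/2\ge2 .
\]
We use the weight $\zeta=e^{-az_t}/z_t\le1$, extended continuously by zero on $Z$. Tameness gives $|\partial\psi|\le Ce^{Cz_t}$. So there is $a_0\ge2$ with
\begin{equation}\label{eq:weight}
 \zeta\,(1+z_t^2|\partial\psi|^2)\le C\qquad\text{for all }a\ge a_0,\ 0<t\le1 .
\end{equation}

\subsection{A weighted second-order estimate}

The next estimate is of Hou-Ma-Wu type. The quantity $\lambda+\frac a2|\partial u|^2$ is taken from \cite[Proposition 7.1]{FLZZ}, and \eqref{eq:eigen} appears in \cite{GS1}. The factor $1/z_t$ in our weight replaces the additional term, with its small parameter, used in \cite{FLZZ}.

\begin{proposition}\label{prop:hess}
If $a_0$ is large enough, then for every $A>0$ there is $C_A$ such that
\[
 \sup_X\zeta|\ddc u_t|\le C_A\Bigl(1+\sup_X\zeta|\partial u_t|^2\Bigr)\qquad\text{for }a_0\le a\le a_0+A,\ 0<t\le1 .
\]
\end{proposition}

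\begin{proof}
Write $u=u_t$, $z=z_t$, $\eta=\theta_t+\ddc u$ and $h=G(\eta)=(Q_tg)^{1/d}$, which is bounded in $C^2$. Let $\lambda>0$ be the largest eigenvalue of $\eta$, so that $|\eta|\le n\lambda$ by \eqref{eq:trace}. Put $P=|\partial u|^2$ and $S=\lambda+\frac a2P$. Let $x_0\notin Z$ be a maximum point of $\zeta S$. By \eqref{eq:weight}, it suffices to show that
\begin{equation}\label{eq:contra}
 1+P+z^2|\partial\psi|^2\le\eps S\quad\text{at }x_0
\end{equation}
is impossible for a small $\eps=\eps(A)$. Assume \eqref{eq:contra}. Then $\lambda\ge S/2$ and $|\partial z|^2\le2\eps S$ at $x_0$. Below, $C$ may depend on $a_0$ and $A$, while $C_0$ does not.

Diagonalize $\eta$ at $x_0$ in a unitary frame $(e_i)$, with $\lambda_1=\lambda$. Put $G_i=\partial G/\partial\lambda_i>0$, $W=\sum G_i\ge1$ and $Lw=\sum G_iw_{i\bar i}$. Let $\sum'$ denote summation over the indices with $\lambda_i<\lambda$. Since $\eta$ is closed, $T_i:=\nabla_i\eta_{1\bar1}=\nabla_1\eta_{i\bar1}$.

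Extend $e_1$ to a smooth unit $(1,0)$-field $\xi$ whose only nonzero first derivative at $x_0$ is $\nabla_{\bar1}\xi=\sum'\overline{T_i}\,e_i/(\lambda-\lambda_i)$. The function $\mu=\eta(\xi,\bar\xi)$ is at most $\lambda$, with equality at $x_0$, so we may replace $\lambda$ by $\mu$ in $S$. Write $\mu=\lambda(x_0)+(\eta-\lambda(x_0)\chi)(\xi,\bar\xi)$ and differentiate. At $x_0$ we find $\mu_i=T_i$ and
\[
 L\mu=\sum G_i\nabla_{\bar i}\nabla_i\eta_{1\bar1}+\sum\nolimits'\frac{G_1|T_i|^2}{\lambda-\lambda_i}.
\]
Differentiating $G(\eta)=h$ twice and using the second derivative formula for concave spectral functions \cite[(67)]{Sz}, we get
\[
 \sum G_i\nabla_{\bar1}\nabla_1\eta_{i\bar i}\ge h_{1\bar1}+\sum\nolimits'\frac{(G_i-G_1)|T_i|^2}{\lambda-\lambda_i}.
\]
Commuting derivatives costs $O(\lambda W)$. Hence
\begin{equation}\label{eq:eigen}
 L\mu\ge\sum\nolimits'\frac{G_i|\mu_i|^2}{\lambda-\lambda_i}-C_0(1+\lambda)W .
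\end{equation}
Put $U_i=\sum_j|u_{ji}|^2$ and $\tau_i=\sum_ju_{ji}\overline{u_j}$. Differentiating the equation once, we have
\[
 P_i=\tau_i+\lambda_iu_i+O(\sqrt P),\qquad LP\ge\sum G_i\bigl(U_i+\tfrac12\lambda_i^2\bigr)-C(1+P)W .
\]
Concavity of $G$ and $\psi\in\A(\theta_t-\delta\chi)$ give $-Lz\ge\delta W-h$. Therefore
\[
 L\log\zeta\ge a\delta W-2ah+\sum G_i|z_i|^2/z^2 .
\]
At $x_0$ we have $y_i:=S_i/S=(a+1/z)z_i$ and $L\log(\zeta S)\le0$. Adding the inequalities above and using \eqref{eq:contra}, we obtain
\begin{equation}\label{eq:sum}
 0\ge\frac1S\sum G_iR_i+(a\delta-C_0-C\eps)W-2ah,
\end{equation}
where
\[
 R_i=\Bigl(\frac{|\mu_i|^2}{\lambda-\lambda_i}+\frac a2U_i-S|y_i|^2\Bigr)+\frac a4\lambda_i^2+\frac{S|z_i|^2}{z^2}
\]
and the first fraction is omitted if $\lambda_i=\lambda$.

We claim that $R_i\ge-C\eps S$. If $\lambda_i=\lambda$, then $R_i\ge aS^2/16-C\eps S^2\ge0$. Otherwise use
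\[
 \frac{|\mu_i|^2}{\lambda-\lambda_i}\ge2\re(\mu_i\bar y_i)-(\lambda-\lambda_i)|y_i|^2,\qquad U_i\ge2\re(\tau_i\bar y_i)-P|y_i|^2,
\]
together with $\mu_i+\frac a2\tau_i=Sy_i-\frac a2\lambda_iu_i+O(\sqrt P)$. They show that the bracket in $R_i$ is at least
\[
 \lambda_i\re\bigl((y_i-au_i)\bar y_i\bigr)-C\eps S .
\]
By \eqref{eq:contra}, $y_i-au_i=z_i/z-a\psi_i$ has modulus at most $C\sqrt{\eps S}/z$. So the first term is at least $-C\sqrt\eps\,|\lambda_i|\sqrt S|z_i|/z$. For small $\eps$, the last two terms of $R_i$ absorb it. This proves the claim.

Take $a_0\delta\ge2C_0+2$. For small $\eps$, \eqref{eq:sum} gives $W\le4h/\delta$. Lemma~\ref{lem:alg} then bounds $\lambda$, and hence $S$, independently of $\eps$. This contradicts $\eps S\ge1$ when $\eps$ is small.
\end{proof}

\subsection{The gradient estimate}

\begin{lemma}\label{lem:near}
For $0<t\le s\le t_0$, we have $|u_s-u_t|\le(s-t)z_t/\delta+o(1)$ on $X\setminus Z$, where $o(1)$ denotes a constant tending to zero with $t_0$.
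\end{lemma}

\begin{proof}
Fix $0<\eps\le1$. Since $u_t$ converges in $L^1$, the volume of $\{|u_s-u_t|>\eps\}$ tends to zero with $t_0$. We have $u_t\in\A(\theta_s)$ and, by convexity,
\[
 v=\psi+\frac{t+\delta}{s+\delta}\,z_s\in\A(\theta_t),\qquad\psi\le v\le u_s .
\]
For small $t_0$, Proposition~\ref{prop:compare} applies to the pairs $(u_s+\eps,u_t)$ and $(u_t+\eps,v)$. It gives $u_t\le u_s+2\eps$ and $v\le u_t+2\eps$. The latter implies $z_s\le(1+\frac{s-t}\delta)(z_t+2\eps)$, and $z_s-z_t=u_s-u_t$.
\end{proof}

We now bound the gradient by interpolation, as Chu-Liu \cite{CL} do in the nondegenerate case. The device of letting the exponent vary with $t$ is used in \cite[Section 7.3]{FLZZ} for the auxiliary exponential family. Lemma~\ref{lem:near} makes it available for $u_t$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We will choose $A$ large, then $r$ small, then $t_0$ small. Constants $C_A$ may depend on $A$ but not on $r$ or $t_0$. Constants $C_*$ depend only on $(X,\chi)$ and a fixed finite atlas. For $0<t\le t_0$ put
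\[
 a(t)=a_0+A(1-t/t_0),\qquad\zeta_t=e^{-a(t)z_t}/z_t .
\]
Given $0<t_*<t_0/2$, let $N^2$ be the maximum of $\zeta_t|\partial u_t|^2$ on $[t_*,t_0]\times X$, attained at $(t,x)$. We claim that $N\le1$ or $t\ge t_0/2$. Either alternative bounds $N$ independently of $t_*$.

Suppose that both fail, and put $M=|\partial u_t(x)|=N\zeta_t(x)^{-1/2}\ge1$. By \eqref{eq:weight}, the function $\zeta_t^{1/2}$ has Lipschitz constant at most $C_AN$. Let $B$ be the coordinate ball of radius $r/M$ about $x$. If $r$ is small in terms of $A$, then
\[
 \tfrac14\le\zeta_t/\zeta_t(x)\le4\quad\text{on }B .
\]
So $B$ misses $Z$, and $|z_t-z_t(x)|\le1\le z_t(x)/2$ on $B$. Proposition~\ref{prop:hess} gives $|\ddc u_t|\le C_AM^2$ on $B$.

Set $s=t+t_0/(2z_t(x))\le t_0$, so that $t_0/4\le(s-t)z_t\le t_0$ on $B$. By Lemma~\ref{lem:near}, $|u_s-u_t|\le\eps(t_0)$ on $B$, where $\eps(t_0)\to0$ as $t_0\to0$. Once $(a_0+A)\eps(t_0)\le1$, we have on $B$
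\[
 \frac{\zeta_s}{\zeta_t}=\frac{z_t}{z_s}\exp\Bigl(\frac A{t_0}(s-t)z_t-a(s)(u_s-u_t)\Bigr)\ge\tfrac12e^{A/4-1}.
\]
Thus $|\partial u_s|\le N\zeta_s^{-1/2}\le C_*e^{-A/8}M$ on $B$, and
\[
 \osc_Bu_t\le2\eps(t_0)+C_*e^{-A/8}r .
\]
The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} reads
\[
 M\le C_*\Bigl(\frac Mr\osc_Bu_t+\frac rM\sup_B|\ddc u_t|\Bigr).
\]
Dividing by $M$, we get
\[
 1\le C_*e^{-A/8}+C_Ar+C_*\eps(t_0)/r .
\]
Choosing $A$, $r$ and $t_0$ in this order makes each term less than $1/3$. This contradiction proves the claim.

Let $t_*\to0$. On a compact subset of $X\setminus Z$, the functions $z_t$ are uniformly bounded, so $\zeta_t$ has a positive lower bound. By the claim and Proposition~\ref{prop:hess}, $u_t$, $\partial u_t$ and $\ddc u_t$ are bounded there, uniformly for $t\le t_0$. Since $Q_tg\ge c>0$ and $F=0$ on $\partial C_f$, the eigenvalues of $\theta_t+\ddc u_t$ stay in a compact subset of $C_f$. The $C^{2,\alpha}$ estimate of \cite{TWWY} and Schauder theory then bound all derivatives of $u_t$ locally on $X\setminus Z$. As $u_t\to u_g$ in $L^1$, the convergence holds in $C^\infty_{\rm loc}(X\setminus Z)$.
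\end{proof}

\end{document}
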